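\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Lt}{\mathcal{L}_2}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Radios That Listen: Covert Communication over Gaussian Waveform Channels with Feedback or Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study covert communication over continuous-time Gaussian channels when the transmitter causally observes a signal that is correlated with the warden's noise, through a feedback link or an antenna of her own. The noises may be colored, the terminals may have several antennas, and the time-limited waveforms may be subject to a spectral mask. We determine the covert capacity, with a converse that covers every adaptive strategy, and obtain a necessary and sufficient condition for the square-root law. For white noise, bandwidth $W$ and a lag $\Delta>0$, the throughput over a duration $T$ is of order $\sqrt{(W+1/\Delta)T}$, however weak the correlation. When the transmitter and the warden hear a common interferer, the square-root law holds if and only if the lag is positive and the interferer satisfies the Paley--Wiener condition. With instantaneous feedback and a physically degraded warden the law fails, and the capacity is exactly $2\pi W\cot(\pi\eta/2)$ nats per second, where $\eta$ is the fraction of the energy that the mask confines to $[-W,W]$. This capacity is achieved with perfect covertness.
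\end{abstract}

\section{Introduction}
In covert communication a transmitter, Alice, sends a message to a receiver, Bob, and a warden, Willie, tries to tell whether she has sent anything. On most memoryless channels, $n$ uses carry only on the order of $\sqrt n$ covert nats~\cite{bash,che}. This is the \emph{square-root law} (SRL). Its constant, the \emph{covert capacity}, is known for discrete memoryless and white Gaussian channels~\cite{wwz,bloch,tahmasbi}, for multiple antennas~\cite{mimo}, and for colored noise when Bob and Willie see the same output~\cite{bouette}. In continuous time, unlimited bandwidth removes the law~\cite{wang}. Zhang, Bloch, Bakshi and Jaggi~\cite{zhang} considered waveforms of duration $T$ under a spectral mask of bandwidth $W$. They achieved a throughput of order $\sqrt{WT}$ and left the capacity open.

In all of these works Alice's waveform is independent of Willie's noise. A radio, however, can listen. It hears some of the interference that Willie hears, and it may receive feedback from Bob. For memoryless discrete-time models the effect is understood. Past noise samples cannot offset the energy that Alice adds to the present one. On the other hand, Lee, Wang, Khisti and Wornell~\cite{lee} showed that knowledge of the present or future channel state can give a positive rate; one of their motivations is a jammer whose signal reaches Willie sooner through Alice than directly. Neither answer applies to a waveform channel, where the lag is a real number and interference is partly predictable.

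This paper determines when a listening transmitter is bound by the SRL, and finds her capacity when she is. The results are as follows.
\begin{enumerate}
\item Theorem~\ref{thm:main} gives the covert capacity of stationary Gaussian waveform channels with listening. The SRL holds exactly when Willie has a frequency-weighted energy detector that no causal action can cancel, and the best such detector gives the constant.
\item For white noise and a lag $\Delta>0$, the order $\sqrt{WT}$ becomes $\sqrt{(W+1/\Delta)T}$ (Corollary~\ref{cor:white}). The capacity is the same for every nonzero correlation. For short lags and tight masks, a narrowband signal is optimal in the limit.
\item With a common interferer, the SRL holds if and only if Alice is late and the interferer is not perfectly predictable (Theorem~\ref{thm:ambient}). If it is not perfectly predictable, an arbitrarily small lag suffices, however long its correlation time.
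\item With instantaneous feedback and a degraded warden, the throughput is linear in $T$ and the capacity has a closed form that depends only on the mask (Theorem~\ref{thm:linear}).
\end{enumerate}
We are not aware of earlier covert capacity results for waveform channels with feedback or sensing. The proofs build on several known ideas.
\begin{enumerate}
\item Our inputs, a message signal plus causally filtered noise, have the form used for Gaussian feedback capacity~\cite{cover,kim}. Here the filter flattens Willie's spectrum instead of improving Bob's. Feedback has been used for secrecy, a different requirement, in~\cite{li}.
\item Converses based on an energy detector go back to~\cite{bash,tahmasbi}. With an adaptive input, the cross term between signal and noise is no longer negligible. We identify the weights for which it is a martingale and show that they suffice. Their existence in Theorem~\ref{thm:ambient} comes from the Beurling--Malliavin theorem~\cite{bm}.
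\item The scheme of Theorem~\ref{thm:linear} is the continuous-time Schalkwijk--Kailath scheme~\cite{sk,ls}. The whiteness of its output is classical, and the same mechanism hides the insider in Kyle's model of trading~\cite{kyle}. The new part is that no covert strategy does better under a mask. We prove this with an explicit dual certificate, in the spirit of the optimality conditions of~\cite{kim}.
\end{enumerate}

\section{Preliminaries and System Model}

\subsection{Notation}
Logarithms are natural, $\omega=2\pi f$, $Q$ is the standard normal tail function, and $\V$ is variational distance. Signals are real and may be vector valued; $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $\Lt(\mathbb R)$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$. Asymptotics are as $T\to\infty$, and ``w.h.p.'' means with probability tending to one.

\subsection{Filters and Time Windows}
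A \emph{filter} is a matrix function $a(f)$ with $a(-f)=\overline{a(f)}$. We use the same letter for the Fourier multiplier, write $a^*$ for its adjoint and $\check a$ for its impulse response, and set $\|a\|_2^2=\int\tr(aa^*)\,df$. A filter is \emph{causal} if $\check a$ is supported in $[0,\infty)$ and \emph{anticausal} if $\check a$ is supported in $(-\infty,0]$. In $\Lt$ these two classes are orthogonal complements.

A \emph{window} is multiplication by $c(t)=c_0(t/T)$, where $c_0$ is bounded and supported in $[0,1]$. The rectangular window is denoted by $P$.

\begin{lemma}\label{lem:window}
For a filter $a\in\Lt$ and a window $c$, we have $\|ca\|_\HS^2=\|ac\|_\HS^2=T\|c_0\|^2\|a\|_2^2$ and $\|ca-ac\|_\HS^2=o(T)$. If $c_0$ is Lipschitz on $\mathbb R$ and $t\check a(t)\in\Lt$, then $\|ca-ac\|_\HS^2=\mathcal O(1/T)$.
\end{lemma}
\begin{IEEEproof}
The kernel of $ca$ is $c(t)\check a(t-t')$, which gives the first claim. Likewise
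\[
\|ca-ac\|_\HS^2=T\int\|c_0-c_0(\cdot-u/T)\|^2\,|\check a(u)|^2du .
\]
Use dominated convergence, or the bound $\|c_0-c_0(\cdot-x)\|\le|x|\,\|c_0'\|$.
\end{IEEEproof}

We write $A\approx A'$ if $\|A-A'\|_\HS=o(\sqrt T)$. By Lemma~\ref{lem:window}, for $a\in\Lt$ and bounded filters $m,m'$,
\begin{equation}\label{eq:move}
m\,c\,a\,m'\approx m\,a\,c\,m'\approx c\,(mam'),\qquad Pa(1-P)\approx0 .
\end{equation}

\subsection{Gaussian Noise}
As in~\cite{zhang}, a noise $N$ is a generalized process given by its linear functionals $\ip Nu$, $u\in\Lt$. A bounded spectral density $\Sigma$ is also its covariance operator. If $A$ is Hilbert--Schmidt, then $AN$ is a random element of $\Lt$. The inner product of a white noise with an adapted process is an It\^o integral. We often use the following fact: if a centered Gaussian element of $\Lt$ has covariance operator $K$, then
\begin{equation}\label{eq:conc}
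\text{its energy has mean }\tr K\text{ and variance }2\tr K^2\le2\|K\|_\op\tr K .
\end{equation}

\subsection{System Model}
\noindent 1) \underline{Shared key}: Alice and Bob share a key $S$, uniform on $\llbracket1,K\rrbracket$. Willie knows the code but not $S$.

\noindent 2) \underline{Noise}: Alice observes $\xi$, while Bob and Willie observe
\[
Y=hX+\beta,\qquad Z=X+N
\]
on the whole time axis. The noises $\xi,\beta,N$ are centered, jointly stationary and jointly Gaussian. Both $\xi$ and $\beta$ are white with identity spectral density. The filter $h\ne0$ is bounded and causal, and $b\triangleq h^*h$. The spectral density of $N$ satisfies $\sigma_0I\preceq\Sigma(f)\preceq\sigma_1I$ with $\sigma_0>0$. We write
\[
N=\varphi\xi+N',
\]
where $\varphi$ is a bounded filter and $N'$ is independent of $\xi$, with spectral density $\Sigma'=\Sigma-\varphi\varphi^*$. Colored noise at Alice or Bob is brought to this form by causal whitening. A boundedly invertible channel filter at Willie is removed by equalization, so its delay is absorbed in $\varphi$. For the converses we assume that Alice cannot foresee Bob's noise:
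\begin{equation}\label{eq:C}
\text{for every $t$, $\beta$ on $(t,\infty)$ is independent of $(\xi,\beta)$ on $(-\infty,t]$.}
\end{equation}
This holds if $\xi$ is independent of $\beta$. It also holds if Alice receives $Y$ after a delay $\Delta\ge0$, in which case she subtracts her own signal and $\xi(t)=\beta(t-\Delta)$.

\noindent 3) \underline{Encoder}: When silent (hypothesis $H_0$), Alice sends $X=0$. When active ($H_1$), she holds a uniform message in $\llbracket1,M\rrbracket$ and sends a finite-energy waveform supported in $[0,T]$. The value $X(t)$ may be any progressively measurable function of the message, the key, private randomness, and $\xi$ on $(-\infty,t]$.

\noindent 4) \underline{Willie's estimator}: Let $\V_T$ be the variational distance between the laws of $Z$ under $H_0$ and $H_1$. The smallest sum $P_{\rm FA}+P_{\rm MD}$ of false-alarm and missed-detection probabilities is $1-\V_T$.

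\noindent 5) \underline{Decoder}: From $(Y,S)$, Bob outputs a message or declares silence. We let $P_{\rm err}$ be the sum of his error probabilities under $H_0$ and $H_1$, averaged over the message and the key.

\noindent 6) \underline{Spectral mask}: A mask is a list of $l\ge0$ pairs $(W_i,\eta_i)$ with $0<W_1\le\dots\le W_l$ and $\eta_i\in(0,1)$. Let $\Pi_i$ be the ideal low-pass filter for $|f|\le W_i$. A waveform obeys the mask if $\|\Pi_iX\|^2\ge\eta_i\|X\|^2$ for all $i$. If $l\ge1$, we assume $b\succeq b_0I$ on $|f|\le W_1$ for some $b_0>0$.

These are the integrated-power constraints of~\cite{zhang}; we do not impose its constraints on relative peak levels. We apply them to the transmitted waveform because, as observed in~\cite{zhang}, one very strong codeword can satisfy a constraint on the codebook average.

\noindent 7) \underline{Covert capacity}:
\begin{definition}
A sequence of codes indexed by $T$ is \emph{$\delta$-admissible} if $P_{\rm err}\to0$, $X$ obeys the mask w.h.p., and $\limsup\V_T\le\delta$. The \emph{covert capacity} $C(\delta)$ and the \emph{linear covert capacity} $R(\delta)$ are the suprema, over such sequences, of $\liminf T^{-1/2}\log M$ and $\liminf T^{-1}\log M$. The SRL \emph{holds} if $C(\delta)<\infty$.
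\end{definition}

\section{Achievability Schemes and Main Results}

\subsection{Cancelling the Signature}
Let $\mathcal P$ be the cone of bounded, integrable, positive semidefinite filters $p$ such that $\int_{-W_i}^{W_i}\tr p\ge\eta_i\int\tr p$ for all $i$. Let $\mathcal B$ be the space of bounded causal filters in $\Lt$. For $p\in\mathcal P$, $B\in\mathcal B$ and an independent white noise $\zeta$, consider the input
\begin{equation}\label{eq:scheme}
X=V+U,\qquad V=T^{-1/4}Pp^{1/2}\zeta,\qquad U=T^{-1/2}PB\xi .
\end{equation}
The term $V$ carries the message and has energy of order $\sqrt T$. The term $U$ has bounded energy, so it matters neither to Bob nor to the mask. But it is correlated with $N$, so it changes Willie's spectrum as much as $V$ does. The total change is $T^{-1/2}$ times the \emph{signature}
\[
q=p+B\varphi^*+\varphi B^* .
\]
For Hermitian filters set $\|g\|_\Sigma^2=\int\tr\big((\Sigma g)^2\big)df$, and define $\|q\|_{\Sigma^{-1}}$ in the same way. Let
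\begin{equation}\label{eq:L}
L\triangleq\sup\Big\{\int\tr(bp)\,df:\ p\in\mathcal P,\ B\in\mathcal B,\ \|q\|_{\Sigma^{-1}}\le1\Big\}\in(0,\infty].
\end{equation}
The dual problem describes Willie's detectors.

\begin{definition}
A Hermitian filter $g\in\Lt$ is \emph{cancellation-proof} if $g\varphi$ is anticausal. It is \emph{dominating} if $\int\tr(gp)\ge\int\tr(bp)$ for all $p\in\mathcal P$.
\end{definition}

\begin{lemma}\label{lem:dual}
$L=\min\{\|g\|_\Sigma:\ g\text{ is cancellation-proof and dominating}\}$, where $\min\emptyset=\infty$.
\end{lemma}
The proof is in Appendix~\ref{app:dual}.

\subsection{Main Results}
\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$,
\[
C(\delta)=\sqrt2\,Q^{-1}\Big(\frac{1-\delta}2\Big)\,L .
\]
In particular, the SRL holds if and only if a cancellation-proof dominating filter exists. Every throughput below $C(\delta)$ is achieved with fixed codebooks and $\log K=\mathcal O(\sqrt T)$.
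\end{theorem}

A transmitter that does not listen corresponds to $\varphi=0$. If there is also no mask, then $L=\|b\|_\Sigma$, the waveform counterpart of the constants in~\cite{mimo,bouette}.

Next take the scalar white channel of~\cite{zhang}, with noise intensities $N_b/2$ and $N_w/2$, so that $b=2/N_b$ and $\Sigma=N_w/2$. Suppose that $N(t)$ has correlation coefficient $\rho$ with what Alice hears at time $t+\Delta$, that is, $\varphi=\rho\sqrt{N_w/2}\,e^{\jj\omega\Delta}$. An example is feedback with delay $\Delta$ when the noises of Bob and Willie have correlation $\rho$.

\begin{corollary}\label{cor:white}
Let $\rho\neq0$ and $\Delta>0$, and let the mask be one pair $(W,\eta)$. Then
\[
C(\delta)=\frac{N_w}{N_b}\sqrt{\frac2{\tau}}\;Q^{-1}\Big(\frac{1-\delta}2\Big),\qquad
\tau=\inf\Big\{\int_{-\Delta}^{\Delta}\check p(t)^2dt:\ p\in\mathcal P,\ \check p(0)=1\Big\}.
\]
With $t_0=\min\{\Delta,1/(2W)\}$ we have $\eta^2t_0/5\le\tau\le2\eta^2t_0$. If $W\Delta\le1/4$, then
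\[
\lim_{\eta\to1}\tau=\Delta+\frac{\sin(4\pi W\Delta)}{4\pi W},
\]
and this limit is approached by spectra that concentrate at $\pm W$.
\end{corollary}
Thus listening erases Alice's autocorrelation from Willie's statistics at all lags beyond $\Delta$. The proof is in Appendix~\ref{app:white}.

The next result concerns scalar signals and a stationary Gaussian interferer $N_J$ with bounded spectral density $J>0$. Alice hears $N_J(t-\Delta)$, Willie receives $X+N_J$, and Bob receives $X$. Each of the three also has an independent white noise of positive intensity. The lag $\Delta$ is the travel time from the interferer through Alice to Willie, including her processing time, minus the direct travel time.

\begin{theorem}\label{thm:ambient}
Suppose that $\log J$ is Lipschitz, $l\ge1$ and $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] The SRL holds if and only if
\begin{equation}\label{eq:PW}
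\Delta>0\qquad\text{and}\qquad\int\frac{\log J(f)}{1+f^2}\,df>-\infty .
\end{equation}
\item[(b)] If $\Delta\le0$ and $\inf J>0$, then $R(0)>0$.
\end{enumerate}
\end{theorem}
The integral condition says that $N_J$ is not determined by its past. In free space, the triangle inequality and any positive processing time give $\Delta>0$.

Finally, return to the scalar white channel. Suppose that Alice observes $Y$ without delay and that Willie is physically degraded: $Z$ is $Y$ plus an independent white noise of intensity $(N_w-N_b)/2\ge0$. The case $Z=Y$ is included.

\begin{theorem}\label{thm:linear}
In this setting, for every mask with $l\ge1$ and every $\delta\in[0,1)$,
\[
R(\delta)=\min_{i\in\llbracket1,l\rrbracket}\ 2\pi W_i\cot\frac{\pi\eta_i}2\quad\text{nats per second}.
\]
Every smaller rate is achieved with $\V_T=0$ for all $T$, and with $K\to\infty$ arbitrarily slowly.
\end{theorem}
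For example, a mask that keeps $99\%$ of the energy in $[-W,W]$ allows about $0.14\,W$ perfectly covert bits per second. By Corollary~\ref{cor:white}, any feedback delay $\Delta>0$ restores the SRL, with a constant of order $\Delta^{-1/2}$ as $\Delta\to0$.

\section{Proof of Achievability in Theorem~\ref{thm:main}}
Fix $0<r<\sqrt2\,Q^{-1}(\frac{1-\delta}2)L$. By scaling in~\eqref{eq:L}, there are $p\in\mathcal P$ and $B\in\mathcal B$ with
\begin{equation}\label{eq:choice}
\frac12\int\tr(bp)>r,\qquad\|q\|_{\Sigma^{-1}}<2\sqrt2\,Q^{-1}\Big(\frac{1-\delta}2\Big).
\end{equation}
If $l\ge1$, we add a small multiple of $\Pi_1$ to $p$. This preserves~\eqref{eq:choice} and makes all mask inequalities strict. We first analyze the Gaussian input~\eqref{eq:scheme}, and then replace $V$ by a codebook.

\subsection{Analysis of Covertness}
\begin{lemma}\label{lem:tv}
Let $Z$ be centered Gaussian with covariance operator $\Sigma+E_T$. If $\|E_T\|_\op\to0$ and $\|\Sigma^{-1/2}E_T\Sigma^{-1/2}\|_\HS^2\to2\mu^2$, then the variational distance between $Z$ and $N$ tends to $1-2Q(\mu/2)$.
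\end{lemma}
\begin{IEEEproof}
Let $\lambda_i$ be the eigenvalues of $\Sigma^{-1/2}E_T\Sigma^{-1/2}$. Under the law of $N$, the log-likelihood ratio is
\[
\ell=\frac12\sum_i\Big[\frac{\lambda_i}{1+\lambda_i}z_i^2-\log(1+\lambda_i)\Big]
\]
with independent standard normal $z_i$. Since $\max|\lambda_i|\to0$ and $\sum\lambda_i^2\to2\mu^2$, it converges in law to $\mathcal N(-\mu^2/2,\mu^2)$. The distance equals $\E[(1-e^\ell)^+]$, a bounded continuous functional, and the claim follows.
\end{IEEEproof}

For the input~\eqref{eq:scheme},
\[
E_T=T^{-1/2}\big(PpP+PB\varphi^*+\varphi B^*P\big)+T^{-1}PBB^*P .
\]
All filters here are bounded, so $\|E_T\|_\op=\mathcal O(T^{-1/2})$. By~\eqref{eq:move},
\[
\sqrt T\,\Sigma^{-1/2}E_T\Sigma^{-1/2}\approx P\,\Sigma^{-1/2}q\,\Sigma^{-1/2}.
\]
Lemma~\ref{lem:tv} therefore applies with $\mu=\|q\|_{\Sigma^{-1}}/\sqrt2$. By~\eqref{eq:choice}, the limiting distance is less than $\delta$.

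\subsection{Analysis of Reliability}
We state the coding step in a form that also serves for Theorem~\ref{thm:ambient}.

\begin{lemma}\label{lem:code}
Let $V$ be a centered Gaussian element of $\Lt[0,T]$, independent of the noises, with covariance operator $K_V$. Let $U=A\xi$ be adapted and supported in $[0,T]$, with $A$ Hilbert--Schmidt. Suppose that $\|K_V\|_\op=\mathcal O(1)$, $\|A\|_\op^2\le\sigma_0/4$, $e_T\triangleq\E\|hV\|^2\to\infty$, and
\[
\liminf\frac{\E\|\Pi_i(V+U)\|^2}{\E\|V+U\|^2}>\eta_i\qquad\text{for all }i .
\]
Put $\kappa_T=(1+\|h\|_\op\|A\|_\op)^2+\|h\|_\op^2\|K_V\|_\op$. For every $\epsilon\in(0,1)$ there are codes with
\[
M=\Big\lfloor\exp\frac{(1-\epsilon)e_T}{2\kappa_T}\Big\rfloor,\qquad\log K=\mathcal O(\E\|V\|^2),
\]
such that $P_{\rm err}\to0$, the mask is obeyed w.h.p., and the law of $Z$ under $H_1$ is within $o(1)$ of that of $V+U+N$ in variational distance.
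\end{lemma}
\begin{IEEEproof}
Draw independent copies $V_{ms}$ of $V$. For message $m$ and key $s$, Alice sends $V_{ms}+U$. We bound each quantity on average over the codebook; Markov's inequality then gives one codebook that is good for all of them.

\noindent\underline{1) Mask}: By~\eqref{eq:conc}, $\|X\|^2$ and each $\|\Pi_iX\|^2$ equal $1+o(1)$ times their means w.h.p.

\noindent\underline{2) Decoding}: Choose $\theta<1$ with $\theta^3>1-\epsilon$. Bob outputs $m$ if it is the only message with $\ip Y{hV_{ms}}>\theta e_T$, and otherwise declares silence. For the transmitted codeword this statistic has mean $e_T$ and variance $\mathcal O(e_T)$, so it exceeds the threshold w.h.p.

Let $K_b=hK_Vh^*$, which has trace $e_T$. Under either hypothesis $Y$ is centered Gaussian with covariance at most $\kappa_TI$. By~\eqref{eq:conc}, $\|K_b^{1/2}Y\|^2\le\kappa_Te_T/\theta$ w.h.p. Given $Y$, the statistic of a codeword that was not sent is normal with mean zero and variance $\|K_b^{1/2}Y\|^2$. On the above event it exceeds the threshold with probability at most $\exp(-\theta^3e_T/(2\kappa_T))=o(1/M)$. A union bound gives $P_{\rm err}\to0$.

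\noindent\underline{3) Resolvability}: Willie sees the codeword through the additive noise $U+N$, whose covariance is at least $(\sqrt{\sigma_0}-\|A\|_\op)^2I\succeq\sigma_0I/4$. This channel splits into independent scalar channels with signal-to-noise ratios $\lambda_i$, where $\sum\lambda_i\le n_T\triangleq4\E\|V\|^2/\sigma_0$ and $n_T\to\infty$. Its information density $\imath$ has mean $\frac12\sum\log(1+\lambda_i)\le n_T/2$ and variance $\sum\lambda_i/(1+\lambda_i)\le n_T$. The soft-covering bound~\cite[Theorem VII.1]{cuff} states that the expected variational distance is at most $\PP(\imath>x)+\frac12\sqrt{e^x/(MK)}$ for every $x$. Take $x=n_T$ and $K=\lceil e^{2n_T}\rceil$. Both terms then vanish, the first by Chebyshev's inequality.
\end{IEEEproof}

For the input~\eqref{eq:scheme} we have $\kappa_T\to1$ and $\E\|U\|^2=\mathcal O(1)$. By~\eqref{eq:move},
\[
e_T=\sqrt T\int\tr(bp)+o(\sqrt T),\qquad\E\|\Pi_iV\|^2=\sqrt T\int_{-W_i}^{W_i}\tr p+o(\sqrt T),
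\]
and $\E\|V\|^2=\sqrt T\int\tr p$. Lemma~\ref{lem:code} with small $\epsilon$ gives a $\delta$-admissible sequence with $\liminf T^{-1/2}\log M\ge r$ and $\log K=\mathcal O(\sqrt T)$. This argument includes the case $L=\infty$, and it does not use~\eqref{eq:C}.

\section{Converse}
We show that reliability forces energy at Bob, and that a cancellation-proof detector sees this energy whatever Alice does. The first lemma is a pathwise form of the energy bound of~\cite{kzz}.

\begin{lemma}\label{lem:energy}
If $P_{\rm err}\to0$ and $M\to\infty$, then for every $\epsilon\in(0,1)$ we have $\|hX\|^2>2(1-\epsilon)\log M$ w.h.p. under $H_1$.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal F_t$ be generated by the message, the key, the private randomness, and $(\xi,\beta)$ up to time $t$. By~\eqref{eq:C}, the integral of $\beta$ is an $\mathcal F_t$-Brownian motion. Put $E=(1-\epsilon)\log M$, and let $u$ be the adapted process $hX$, switched off when its energy reaches $2E$. Define $d\PP'/d\PP=\exp(-\ip u\beta-\frac12\|u\|^2)$.

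By Girsanov's theorem, under $\PP'$ the process $Y'=u+\beta$ is white on $(0,\infty)$ and independent there of $\mathcal F_0$. The law of $\mathcal F_0$ is unchanged. So the decoder applied to $(Y',S)$ is correct with $\PP'$-probability at most $1/M$. On the event $\|hX\|^2\le2E$ we have $Y'=Y$. Also $d\PP/d\PP'\le e^{E+x}$ unless $\ip u\beta>x$, which has $\PP$-probability at most $2E/x^2$. Hence
\[
\PP\big(\|hX\|^2\le2E\big)\le P_{\rm err}+e^{E+x}/M+2E/x^2 .
\]
Take $x=\frac\epsilon2\log M$.
\end{IEEEproof}

\begin{lemma}\label{lem:cross}
Let $g,k\in\Lt$ be filters, with $k$ anticausal. For any encoder put
\[
\Xi=\ip X{k\xi}+\ip X{gN'},\qquad v=\|k^*X\|^2+\ip{g^*X}{\Sigma'g^*X}.
\]
Then $\PP(|\Xi|>x+\lambda v/2)\le2e^{-\lambda x}$ for all $x,\lambda>0$. If $g$ is cancellation-proof, then
\begin{equation}\label{eq:cross}
\PP\Big(|\ip X{gN}|>x+\tfrac12\lambda\sigma_1\|gX\|^2\Big)\le2e^{-\lambda x}.
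\end{equation}
\end{lemma}
\begin{IEEEproof}
Since $X$ is integrable, $k^*X$ and $g^*X$ lie in $\Lt$. The variable $(k\xi)(t)$ involves only $\xi$ after time $t$, and $k^*X$ is adapted. The stochastic Fubini theorem~\cite{veraar} applies because $\|k\|_2\int|X(t)|dt<\infty$ almost surely. It shows that $\ip X{k\xi}$ is the It\^o integral $\ip{k^*X}\xi$, which has quadratic variation $\|k^*X\|^2$.

Given $\xi$ and $X$, the term $\ip X{gN'}$ is normal with mean zero and variance $\ip{g^*X}{\Sigma'g^*X}$. Thus $\E\exp(\pm\lambda\Xi-\lambda^2v/2)\le1$, and Markov's inequality gives the first claim. For~\eqref{eq:cross}, take $k=g\varphi$. Then $\Xi=\ip X{gN}$ and $v=\ip{gX}{\Sigma gX}$.
\end{IEEEproof}

Willie cannot integrate a quadratic form over all time, and simply truncating $Z$ would destroy the structure used in Lemma~\ref{lem:cross}. The next lemma gives a truncation that preserves it.

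\begin{lemma}\label{lem:stat}
For every Hermitian filter $g\in\Lt$ there is a statistic $\Phi_g$ such that, for every encoder,
\begin{equation}\label{eq:stat}
\Phi_g(X+N)=\Phi_g(N)+2\ip X{gN}+\ip X{gX}\quad\text{almost surely},
\end{equation}
and $\Phi_g(N)/\sqrt{2T}$ converges in law to $\mathcal N(0,\|g\|_\Sigma^2)$.
\end{lemma}
\begin{IEEEproof}
The operator $G=gP+Pg-PgP$ is self-adjoint and Hilbert--Schmidt, and $PG=Pg$. Let $(\gamma_i,e_i)$ be its eigenpairs, and define
\[
\Phi_g(Z)=\sum_i\gamma_i\big(\ip Z{e_i}^2-\ip{e_i}{\Sigma e_i}\big).
\]
For $Z=N$ the series converges in mean square, and we sum it along a subsequence that converges almost surely. For $Z=X+N$ the additional terms converge almost surely to $2\ip X{GN}+\ip X{GX}$. Since $X=PX$, this is~\eqref{eq:stat}.

In law, $\Phi_g(N)=\sum\lambda_i(z_i^2-1)$, where the $z_i$ are independent standard normal and the $\lambda_i$ are the eigenvalues of $\Sigma^{1/2}G\Sigma^{1/2}$. By~\eqref{eq:move}, $\sum\lambda_i^2=T\|g\|_\Sigma^2+o(T)$. Write $g=g_0+g_1$, where $g_1$ is the restriction of $g$ to the frequencies with $\|g(f)\|_\op>\gamma$. Then $\|gP\|_\op\le\gamma+\sqrt T\|g_1\|_2$, and $\|g_1\|_2\to0$ as $\gamma\to\infty$. So $\max|\lambda_i|=o(\sqrt T)$, and the central limit theorem applies.
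\end{IEEEproof}

We now prove the converse of Theorem~\ref{thm:main}. Assume $L<\infty$, and let $g$ attain the minimum in Lemma~\ref{lem:dual}. Consider a $\delta$-admissible sequence with $\log M\ge r\sqrt T$ along a subsequence, where $r>0$. Fix a small $\epsilon>0$. Split $g=g_0+g_1$ as above, with $\gamma$ so large that $\sigma_1\|g_1\|_2^2\le\epsilon^4$. Willie decides $H_1$ if
\begin{equation}\label{eq:test}
\Phi_g(Z)>r\sqrt T\qquad\text{or}\qquad\|g_1PZ\|^2>\epsilon^3T .
\end{equation}
The second test guards the frequencies at which $g$ is large.

\noindent\underline{1) False alarm}: Since $\E\|g_1PN\|^2\le\epsilon^4T$, we have $\PP(\|g_1PN\|^2>\epsilon^3T)\le\epsilon$. By Lemma~\ref{lem:stat},
\[
P_{\rm FA}\le Q\big(r/(\sqrt2L)\big)+\epsilon+o(1).
\]

\noindent\underline{2) Missed detection}: Let $\widehat X$ be the Fourier transform of $X$, and put $\Gamma=\ip X{gX}$. If $X$ obeys the mask, then $\widehat X\widehat X^*\in\mathcal P$. Domination and Lemma~\ref{lem:energy} show that, w.h.p., $X$ obeys the mask and
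\begin{equation}\label{eq:shift}
\Gamma\ge\|hX\|^2\ge(2r-\epsilon)\sqrt T .
\end{equation}
On this event $\|g_0X\|^2\le c\,\Gamma$ for a constant $c$. Indeed, if $l=0$, domination means $g\succeq b\succeq0$ almost everywhere, so $g_0^2\preceq\gamma g$. If $l\ge1$, then $\Gamma\ge\|hX\|^2\ge b_0\eta_1\|X\|^2$.

Suppose that Willie decides $H_0$. Outside an event of probability $\epsilon$ we also have $\|g_1PN\|^2\le\epsilon^3T$, and then $\|g_1X\|^2\le4\epsilon^3T$ by the triangle inequality. So $\|gX\|^2\le c\,\Gamma+4\epsilon^3T$. Apply~\eqref{eq:cross} with $x=\epsilon\sqrt T$ and $\lambda=\epsilon^{-2}T^{-1/2}$. Outside a further event of probability $2e^{-1/\epsilon}$,
\[
|\ip X{gN}|\le(1+2\sigma_1)\epsilon\sqrt T+\frac{\sigma_1c}{2\epsilon^2\sqrt T}\,\Gamma .
\]
With~\eqref{eq:stat} and~\eqref{eq:shift}, this gives $\Phi_g(Z)\ge\Phi_g(N)+(2r-c'\epsilon)\sqrt T$ for large $T$, where $c'=4+4\sigma_1$. Since $\Phi_g(Z)\le r\sqrt T$, we get $\Phi_g(N)\le-(r-c'\epsilon)\sqrt T$. Therefore
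\[
P_{\rm MD}\le Q\big((r-c'\epsilon)/(\sqrt2L)\big)+\epsilon+2e^{-1/\epsilon}+o(1).
\]

Letting $T\to\infty$ and then $\epsilon\to0$ yields $1-\delta\le2Q(r/(\sqrt2L))$. Hence $r\le\sqrt2\,Q^{-1}(\frac{1-\delta}2)L$, which completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:ambient}}
Let $n_a>0$ be the intensity of Alice's own noise. Her observation has spectral density $J+n_a$, which is bounded above and below. So $J+n_a=|F|^2$ with $F$ and $1/F$ bounded and causal. Filtering by $1/F$ gives an equivalent white observation $\xi$, and
\[
\varphi=Je^{\jj\omega\Delta}/\overline F .
\]
Condition~\eqref{eq:C} holds because $\beta$ is independent of $\xi$. Since $\overline F$ and $1/\overline F$ are bounded and anticausal, $g\varphi$ is anticausal if and only if the impulse response of $gJ$ is supported in $(-\infty,\Delta]$. That impulse response is even. Hence
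\begin{equation}\label{eq:support}
g\text{ is cancellation-proof}\iff\text{the impulse response of $gJ$ vanishes for $|t|>\Delta$.}
\end{equation}

\subsection{Proof of Part (a)}
Suppose that the SRL holds. Theorem~\ref{thm:main} gives a cancellation-proof $g\ne0$, and~\eqref{eq:support} forces $\Delta>0$. By the Paley--Wiener theorem, the nonzero function $gJ\in\Lt$ satisfies $\int\log|gJ|/(1+f^2)\,df>-\infty$. Since $\log|g|\le g^2$ and $g\in\Lt$, condition~\eqref{eq:PW} follows.

For the other direction we use the Beurling--Malliavin multiplier theorem~\cite{bm}, in the form proved in~\cite{mnh}: \emph{if $J>0$ is bounded, $\log J$ is Lipschitz and $\int\log J/(1+f^2)\,df>-\infty$, then for every $d>0$ there is a nonzero $v\in\Lt$ with $|v|\le J$ whose inverse Fourier transform is supported in $[-d,d]$.}

Take $d=\Delta/2$. The function $v$ is entire, so it has finitely many zeros in $[-W_1,W_1]$. Dividing by the polynomial with these zeros gives an entire function $v_1\in\Lt$ of the same exponential type. It has no zeros in $[-W_1,W_1]$ and satisfies $|v_1|\le cJ$ for some $c$. Put
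\[
g(f)=\frac{|v_1(f)|^2+|v_1(-f)|^2}{J(f)} .
\]
Then $0\le g(f)\le c(|v_1(f)|+|v_1(-f)|)$, so $g\in\Lt$. It is cancellation-proof by~\eqref{eq:support}. It is at least some $c'>0$ on $[-W_1,W_1]$, so $\int gp\ge c'\eta_1\int p$ for all $p\in\mathcal P$. A multiple of $g$ is therefore dominating, and the SRL holds.

\begin{remark}
Part (a) remains true if Bob also hears the interferer. Revealing $N_J$ to him leads back to the model above, so~\eqref{eq:PW} still implies the SRL. If~\eqref{eq:PW} fails, only $g=0$ is cancellation-proof. Then $L=\infty$, and achievability does not need~\eqref{eq:C}.
\end{remark}

\subsection{Proof of Part (b)}
Here Alice cancels her signature completely, at constant power. For $\alpha,\theta>0$ let
\[
B=-\theta Fe^{\jj\omega\Delta}\frac{\alpha}{\alpha+\jj\omega},\qquad
p=-2\operatorname{Re}(B\overline\varphi)-|B|^2=\big(2\theta J-\theta^2(J+n_a)\big)\frac{\alpha^2}{\alpha^2+\omega^2}.
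\]
The filter $B$ is causal because $\Delta\le0$. Choose $\theta$ so small that $p>0$ and $\sup|B|^2\le\sigma_0/4$. The total spectrum is $p+|B|^2=2\theta J\alpha^2/(\alpha^2+\omega^2)$. Since $J$ is bounded above and below, it satisfies all mask inequalities strictly when $\alpha$ is small.

To avoid a detectable start and end, we use the Lipschitz windows $c_1=\sin(\pi t/T)$ and $c_2=\sin(\pi t/T)\cos(\pi t/T)$ on $[0,T]$. They satisfy $c_1^4+c_2^2=c_1^2$. With independent white noises $\zeta_1,\zeta_2$, put
\[
V=c_1p^{1/2}\zeta_1+c_2|B|\zeta_2,\qquad U=c_1^2B\xi .
\]
The covariance of $V+U+N$ is $\Sigma+E_T$, where
\[
E_T=c_1pc_1+c_2|B|^2c_2+c_1^2|B|^2c_1^2+c_1^2B\overline\varphi+\varphi\overline Bc_1^2 .
\]
Since $J$ is bounded and Lipschitz, the filters $p$, $|B|^2$ and $B\overline\varphi=-\theta J\alpha/(\alpha+\jj\omega)$ have derivatives in $\Lt$. By the last claim of Lemma~\ref{lem:window}, moving all windows to the left changes $E_T$ by $\mathcal O(T^{-1/2})$ in Hilbert--Schmidt norm. What remains is $c_1^2(p+|B|^2+2\operatorname{Re}(B\overline\varphi))=0$. So Lemma~\ref{lem:tv} applies with $\mu=0$.

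By~\eqref{eq:move}, $\E\|\Pi_i(V+U)\|^2=\frac T2\int_{-W_i}^{W_i}(p+|B|^2)+o(T)$, and likewise for the total energy. Also $e_T$ is of order $T$ and $\kappa_T$ is bounded. Lemma~\ref{lem:code} gives a positive rate with $\V_T\to0$.

\section{Proof of Theorem~\ref{thm:linear}}
The mask is invariant under scaling, so we may take $Y=X+\xi$ and $N=\xi+N'$, with $\xi=\beta$ and $h=\varphi=1$.

\subsection{Achievability}
Fix $0<r<\alpha<\min_i2\pi W_i\cot(\pi\eta_i/2)$. Let $M=\lfloor e^{rT}\rfloor$, and let $K\to\infty$ with $\log K=o(T)$. Divide $\mathbb R$ into $MK$ intervals of equal probability under $\mathcal N(0,2\alpha)$, indexed by the message--key pairs. Alice draws $X(0)$ from this law conditioned on her interval, and on $[0,T]$ she sends the solution of
\[
X'=-\alpha X-2\alpha\xi=\alpha X-2\alpha Y .
\]
Averaged over the message and the key, $X$ is a stationary Ornstein--Uhlenbeck process with spectral density $4\alpha^2/(\alpha^2+\omega^2)$.

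\noindent\underline{1) Covertness}: For $0<u<t<T$ we have $\E[X(t)X(u)]=2\alpha e^{-\alpha(t-u)}$ and $\E[X(t)\xi(u)]=-2\alpha e^{-\alpha(t-u)}$. These cancel, and $X(t)$ is independent of $\xi$ outside $[0,t]$. So the Gaussian process $Y$ is exactly white. Since $Z=Y+N'$, we get $\V_T=0$.

\noindent\underline{2) Mask}: By~\eqref{eq:conc} and~\eqref{eq:move}, $\|\Pi_iX\|^2/\|X\|^2$ tends in probability to $\frac2\pi\arctan(2\pi W_i/\alpha)$, which exceeds $\eta_i$.

\noindent\underline{3) Reliability}: Bob computes $2\alpha\int_0^Te^{-\alpha t}Y(t)\,dt=X(0)-e^{-\alpha T}X(T)$ and finds the interval containing this number. He outputs its message if its key index equals $S$, and otherwise declares silence. Under $H_0$ he errs with probability $1/K$. Under $H_1$ he errs only if $|X(T)|>T$ or $X(0)$ lies within $Te^{-\alpha T}$ of an endpoint. This has probability $o(1)+\mathcal O(MKTe^{-\alpha T})=o(1)$.

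\subsection{Converse}
Fix one pair $(W,\eta)$ of the mask, with low-pass filter $\Pi$, and put
\begin{equation}\label{eq:param}
\alpha=2\pi W\cot\frac{\pi\eta}2,\qquad\nu=\eta-\frac{\sin\pi\eta}\pi\in(0,\eta),\qquad B=-\frac{2\alpha}{\alpha+\jj\omega}.
\end{equation}
We show that $\limsup T^{-1}\log M\le\alpha$. The following certificate is constructed in Appendix~\ref{app:cert}.

\begin{lemma}\label{lem:cert}
There are a real even filter $g\in\Lt$ and an anticausal filter $k\in\Lt$ such that $D\triangleq g-\Pi+\nu$ satisfies
\[
D\ge0,\qquad DB=-(g+k),\qquad\int D|B|^2df=2\alpha(\eta-\nu).
\]
\end{lemma}

\noindent\underline{1) An event of positive probability}: Let $w=|g|+|k|+\Pi\in\Lt$, and let $\mathcal A$ be the set of observations with
\[
|\Phi_g(Z)|\le T^{3/4},\qquad\|wPZ\|^2\le cT .
\]
By Lemma~\ref{lem:stat} and Markov's inequality, we can fix $c$ so that $\PP(N\notin\mathcal A)\le(1-\delta)/4$ for large $T$. For a $\delta$-admissible sequence, $\PP(X+N\notin\mathcal A)\le(1-\delta)/4+\delta+o(1)$. So with probability at least $(1-\delta)/2-o(1)$, both $N$ and $X+N$ lie in $\mathcal A$ and $X$ obeys the mask. Call this event $\mathcal E$. On $\mathcal E$ we have $\|wX\|^2\le4cT$, and hence $\|X\|^2\le\|\Pi X\|^2/\eta=\mathcal O(T)$.

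\noindent\underline{2) Completing the square}: We have $\Pi-\nu=g-D$ and $g\xi=-DB\xi-k\xi$. So~\eqref{eq:stat} gives
\begin{equation}\label{eq:identity}
\|\Pi X\|^2-\nu\|X\|^2=\big[\Phi_g(Z)-\Phi_g(N)\big]+2\big[\ip X{k\xi}-\ip X{gN'}\big]+\big[2\ip X{DB\xi}-\ip X{DX}\big].
\end{equation}
On $\mathcal E$ the first bracket is at most $2T^{3/4}$. For the second, apply Lemma~\ref{lem:cross} to $(-g,k)$ with $x=T^{3/4}$ and $\lambda=T^{-1/2}$. Since $v=\mathcal O(T)$ on $\mathcal E$, this bracket is $\mathcal O(T^{3/4})$ there, outside an event of vanishing probability.

For the third bracket, write $D=\nu+d$ with $d=g-\Pi\in\Lt$. Put $U=PB\xi$ and $U'=Pd(1-P)B\xi$, so that $PDB\xi=PDU+U'$. Since $D\ge0$,
\[
2\ip X{DB\xi}-\ip X{DX}\le\ip U{DU}+2\|X\|\,\|U'\| .
\]
By~\eqref{eq:move}, $\E\|U'\|^2=o(T)$. The Gaussian quadratic form $\ip U{DU}$ has mean
\[
\nu\|PB\|_\HS^2+\tr\big((PB)^*PdPB\big)=T\int D|B|^2+o(T),
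\]
again by~\eqref{eq:move}. Its variance is $2\|B^*PDPB\|_\HS^2=\mathcal O(T)$. So the third bracket is at most $2\alpha(\eta-\nu)T+o(T)$ on $\mathcal E$, outside an event of vanishing probability.

\noindent\underline{3) Conclusion}: On $\mathcal E$ the left side of~\eqref{eq:identity} is at least $(\eta-\nu)\|X\|^2$. Thus $\|X\|^2\le2\alpha T+o(T)$ with probability bounded away from zero. If $M\to\infty$, Lemma~\ref{lem:energy} gives $\|X\|^2>2(1-\epsilon)\log M$ w.h.p. Hence $\limsup T^{-1}\log M\le\alpha$, and Theorem~\ref{thm:linear} is proved.

\section{Conclusion}
On Gaussian waveform channels, the square-root law for a listening transmitter is governed by causality. It holds exactly when the warden has a dominating energy detector whose noise the transmitter cannot anticipate, and the best such detector gives the covert capacity. Under a mask and white noise, a short lag $\Delta$ acts like a bandwidth $1/\Delta$. With instantaneous feedback and a degraded warden, the mask alone sets a positive capacity.

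Several questions remain open. We have not determined the linear capacity when the warden is not degraded, or the growth rate of the throughput when the integral in~\eqref{eq:PW} diverges. We have also not found the smallest key for Theorem~\ref{thm:main}, or its constant when Alice can foresee Bob's noise.

\appendices

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
For a Hermitian $g\in\Lt$ we have $\int\tr(g(B\varphi^*+\varphi B^*))=2\int\tr(B^*g\varphi)$. Since $\mathcal B$ is dense among the causal filters in $\Lt$, this vanishes for all $B\in\mathcal B$ exactly when $g$ is cancellation-proof. If $g$ is also dominating, then
\[
\int\tr(bp)\le\int\tr(gp)=\int\tr(gq)\le\|g\|_\Sigma\,\|q\|_{\Sigma^{-1}} .
\]
So $L\le\|g\|_\Sigma$.

Now suppose that $L<\infty$. The signatures $q$ with $\int\tr(bp)=1$ form a convex set at distance $1/L$ from the origin, in the Hilbert space with norm $\|\cdot\|_{\Sigma^{-1}}$. Let $q_0$ be the point of its closure nearest to the origin, and put $g=L^2\Sigma^{-1}q_0\Sigma^{-1}$. Then $\|g\|_\Sigma=L$, and the projection theorem gives $\int\tr(gq)\ge1$ throughout the set.

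Since $B$ ranges over a linear space, its contribution to $\int\tr(gq)$ must vanish. So $g$ is cancellation-proof. By scaling, $\int\tr(gp)\ge\int\tr(bp)$ for every $p\in\mathcal P$ with $\int\tr(bp)>0$. The remaining $p\in\mathcal P$ are handled by adding a small multiple of such a spectrum and passing to the limit.

\section{Proof of Corollary~\ref{cor:white}}\label{app:white}
The impulse response of $B\overline\varphi$ is a nonzero constant times $\check B(t-\Delta)$. So the impulse responses of $2\operatorname{Re}(B\overline\varphi)$ are dense among the even $\Lt$ functions that vanish on $(-\Delta,\Delta)$. It follows that $\inf_B\|q\|_2^2=\int_{-\Delta}^\Delta\check p^2$, and hence $L=(N_w/N_b)/\sqrt\tau$.

Let $p_0$ be an even bounded probability density on $[-W,W]$. Take $p=\eta p_0+(1-\eta)p_1$, where $p_1$ is uniform on $[-W',W']$, and let $W'\to\infty$. Since $\|p_1\|_2\to0$,
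\begin{equation}\label{eq:upper}
\tau\le\eta^2\int_{-\Delta}^\Delta\check p_0^2 .
\end{equation}
A uniform $p_0$ gives $\tau\le\eta^2\min\{2\Delta,1/(2W)\}\le2\eta^2t_0$.

The triangle $(1-|t|/t_0)^+$ has energy $2t_0/3$. Its Fourier transform is nonnegative, and it is at least $4t_0/\pi^2$ on $[-W,W]$. So its inner product with $\check p$ is at least $4\eta t_0/\pi^2$. The Cauchy--Schwarz inequality gives $\tau\ge24\eta^2t_0/\pi^4\ge\eta^2t_0/5$.

Finally, let $W\Delta\le1/4$ and
\[
\tau_1=\int_{-\Delta}^\Delta\cos^2(2\pi Wt)\,dt=\Delta+\frac{\sin(4\pi W\Delta)}{4\pi W}.
\]
Concentrating $p_0$ at $\pm W$ in~\eqref{eq:upper} gives $\tau\le\eta^2\tau_1$. For $|f|\le W$ and $|t|\le\Delta$ we have $\cos(2\pi ft)\ge\cos(2\pi Wt)\ge0$. So every feasible $p$ satisfies $\check p(t)\ge\eta\cos(2\pi Wt)-(1-\eta)$ on $[-\Delta,\Delta]$. Hence $\sqrt\tau\ge\eta\sqrt{\tau_1}-(1-\eta)\sqrt{2\Delta}$, and $\tau\to\tau_1$ as $\eta\to1$.

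\section{Proof of Lemma~\ref{lem:cert}}\label{app:cert}
Put $\Omega=2\pi W$, so that $\Omega/\alpha=\tan(\pi\eta/2)$. We view filters as functions of $z=\jj\omega$. Causal and anticausal filters in $\Lt$ are then the boundary values of the Hardy spaces $H^2$ of the right and left half-planes. The causal part of $\Pi$ is
\[
\ell(z)=\frac1{2\pi}\int_{-\Omega}^\Omega\frac{dx}{z-\jj x}=\frac1\pi\arctan\frac\Omega z,\qquad
\ell(\jj\omega)=\frac\Pi2-\frac{\jj}{2\pi}\log\Big|\frac{\omega+\Omega}{\omega-\Omega}\Big| .
\]
We have $\ell(z)+\ell(-z)=\Pi$ on the imaginary axis, $\ell(\alpha)=\eta/2$, and $-2\alpha\ell'(\alpha)=\sin(\pi\eta)/\pi$. The function
\[
G(z)=\frac{2\alpha(\ell(z)-\ell(\alpha))}{\alpha-z}
\]
is in $H^2$ of the right half-plane, and $G(\alpha)=\sin(\pi\eta)/\pi$. On the axis, define
\begin{equation}\label{eq:g}
g=G(z)+G(-z)=\frac{2\alpha}{\alpha^2+\omega^2}\Big[\alpha(\Pi-\eta)+\frac\omega\pi\log\Big|\frac{\omega+\Omega}{\omega-\Omega}\Big|\Big],
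\end{equation}
and let $k=(\Pi-\nu)B-g(1+B)$. Then $g,k\in\Lt$ and $DB=-(g+k)$.

\noindent\underline{1) $k$ is anticausal}: Since $1+B=(z-\alpha)/(z+\alpha)$, we have $k=\frac{z-\alpha}{z+\alpha}H(z)$, where
\[
H(z)=\frac{2\alpha(\Pi-\nu)}{\alpha-z}-g=\frac{2\alpha(\ell(-z)+\ell(\alpha)-\nu)}{\alpha-z}-G(-z).
\]
The last expression is in $H^2$ of the left half-plane. By~\eqref{eq:param}, $H(-\alpha)=\eta-\nu-\sin(\pi\eta)/\pi=0$. This zero cancels the pole at $-\alpha$, so $k$ is anticausal.

\noindent\underline{2) $D\ge0$}: We use $\operatorname{artanh}x\ge x$ on $[0,1)$. For $|\omega|>\Omega$,
\[
\omega\log\Big|\frac{\omega+\Omega}{\omega-\Omega}\Big|\ge2\Omega,\qquad\alpha\eta=\frac{2\alpha}\pi\arctan\frac\Omega\alpha\le\frac{2\Omega}\pi .
\]
So $g\ge0$ by~\eqref{eq:g}, and $D\ge\nu$. For $|\omega|<\Omega$,
\[
\omega\log\Big|\frac{\omega+\Omega}{\omega-\Omega}\Big|\ge\frac{2\omega^2}\Omega,\qquad\frac\alpha\Omega=\tan\frac{\pi(1-\eta)}2\ge\frac{\pi(1-\eta)}2 .
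\]
So $g\ge2(1-\eta)$. On the other hand, $1-\nu=(1-\eta)+\sin(\pi(1-\eta))/\pi\le2(1-\eta)$. Hence $D\ge0$ here too.

\noindent\underline{3) The integral}: We have $\int\overline Bk=0$, because $B$ is causal and $k$ is anticausal. Also $|B|^2=-2\operatorname{Re}B$. Therefore
\[
\int D|B|^2=-\int\overline B(g+k)=\frac12\int g|B|^2 .
\]
Substituting $g=D+\Pi-\nu$ gives $\int D|B|^2=\int(\Pi-\nu)|B|^2$. Finally, $\int|B|^2df=2\alpha$ and $\int\Pi|B|^2df=\frac{4\alpha}\pi\arctan\frac\Omega\alpha=2\alpha\eta$. So the integral equals $2\alpha(\eta-\nu)$.

\end{document}
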